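\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Order of the Hard Edge Equation for Products of Ginibre Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard edge gap probability for the squared singular values of a product of $M$ complex
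Ginibre matrices is a Fredholm determinant depending on parameters $\nu_1,\dots,\nu_M$.
Its logarithmic derivative is known to obey a second order equation when $M=1$ and a fourth
order equation when $M=2$. We obtain an algebraic differential equation of order at most $2M$
for every $M$, and we determine the least possible order for all dimensions of the factors.
It is $2M-2$ if some $\nu_j$ vanishes and $2M-1$ otherwise. For almost all real parameters it
is $2M$. When $M=2$ and one parameter vanishes the equation is a sigma form of Painlev\'e
III$'$, and this proves a third order equation conjectured by Witte and Forrester.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fredholm determinant}
Consider a product of $M$ independent complex Ginibre matrices, the $j$-th of size
$(N+\nu_j)\times(N+\nu_{j-1})$, where $\nu_0=0$ and $\nu_j\ge0$. Its squared singular values
form a determinantal process \cite{AIK}. Kuijlaars and Zhang \cite{KZ} found the hard edge
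limit of the kernel,
\[
K(x,y)=\int_0^1 G^{1,0}_{0,M+1}(ux|0,-\nu_1,\dots,-\nu_M)\,
G^{M,0}_{0,M+1}(uy|\nu_1,\dots,\nu_M,0)\,du .
\]
It is symmetric in the $\nu_j$ and makes sense for all real $\nu_j>-1$. The gap probability
and its resolvent function are
\[
E(s)=\det(1-K)_{L^2(0,s)},\qquad \eta(s)=D\log E(s),\qquad D=s\frac{d}{ds}.
\]
Let $\ord(\nu)$ be the least $r$ such that $G(s,\eta,\eta',\dots,\eta^{(r)})=0$ for some
non-zero complex polynomial $G$. Equivalently, it is the transcendence degree of
$\C(s,\eta,\eta',\dots)$ over $\C(s)$.

\subsection{Differential equations for the resolvent}
For $M=1$, Tracy and Widom \cite{TW} showed that $\eta$ satisfies a second order Painlev\'e
equation. For general $M$, Strahov \cite{St} derived $4(M+1)$ coupled equations. Witte and
Forrester \cite{WF} reduced these for $M=2$ to one equation of fourth order. It involves the
radical $F$ defined by
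\begin{equation}\label{F}
F^2=(4e_1^2-12e_2+12\eta-36s\eta')\eta'^2+9s^2\eta''^2-12s\eta'(\eta''+s\eta'''),
\end{equation}
where $e_k$ is the $k$-th elementary symmetric function of the $\nu_j$. For $\nu=(-\frac12,0)$,
series expansions led them to conjecture the third order equation $F^2=(3-\frac12\eta')^2$.
Mangazeev and Forrester \cite{MF} extended Strahov's system to finite $N$, and recorded this
conjecture as unproved. Zhang \cite{Zh} asked for a reduction to a single equation in the
related Muttalib--Borodin problem. Large gap asymptotics for all $M$ were obtained from a
$2\times2$ Riemann--Hilbert problem in \cite{CGS,CLM}. We know of no earlier scalar equation
for $M\ge3$, and of no earlier lower bound on the order for $M\ge2$.

\begin{theorem}\label{main}
Let $M\ge2$ and $\nu_1,\dots,\nu_M>-1$. Put
\[
r(\nu)=\begin{cases}
2M-2&\text{if some $\nu_j$ is zero},\\
2M-1&\text{if no $\nu_j$ is zero and some $\nu_j$ is a positive integer},\\
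2M&\text{otherwise}.
\end{cases}
\]
\begin{itemize}
\item[(a)] For all such $\nu$ we have $\ord(\nu)\le r(\nu)$.
\item[(b)] If all the $\nu_j$ are integers, that is, for every product of Ginibre matrices,
then $\ord(\nu)=r(\nu)$.
\item[(c)] If $1,\nu_1,\dots,\nu_M$ are linearly independent over $\Q$, then $\ord(\nu)=2M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{PIII}
Let $M=2$, $\nu_1=\nu>-1$ and $\nu_2=0$. Then
\begin{equation}\label{sigma}
(s\eta'')^2=(1+\nu\eta')^2-4\eta'^2(s\eta'-\eta),
\end{equation}
and $F^2=(3+\nu\eta')^2$. In particular the conjecture of \cite{WF} is true.
\end{theorem}

The equation in Theorem \ref{main}(a) results by elimination from the explicit polynomial
system \eqref{sys}. We carry out the elimination only in the cases of \S\ref{low}. For
parameters outside (b) and (c), which form a set of measure zero and do not arise from Ginibre
products, we prove only the upper bound.

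\subsection{Plan of the paper}
Section \ref{S2} proves the upper bounds and Theorem \ref{PIII}. It uses the Riemann--Hilbert
problem of \cite{CGS} with the contours closed around the poles, and Borodin's method \cite{Bo}
of extracting a difference Lax pair. Section \ref{S3} proves that for square matrices the
solution is Zariski dense in its phase space. For the classical Painlev\'e equations,
statements of this kind come from the irreducibility theory begun in \cite{Ni,Um}. Our argument
uses instead the expansion of the general solution at $s=0$, in the spirit of \cite{Ji,GIL},
and a Hill determinant like that of the periodic Toda chain \cite{Gu}. Section \ref{S4}
completes the proof of Theorem \ref{main}.

\section{General $M$ Theory at the Hard Edge}\label{S2}

\subsection{A polynomial system}
Fix a number $e$ and a monic polynomial $P(\la)$, either of degree $n\ge3$ or of degree $n-1$
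with $n\ge2$. Let $X$ be the variety of triples of polynomials
\[
a=\la^n+e\la^{n-1}+a_2\la^{n-2}+\cdots,\quad b=b_0\la^{n-1}+b_1\la^{n-2}+\cdots,\quad
c=c_0\la^{n-1}+c_1\la^{n-2}+\cdots
\]
for which $d=(bc-P)/a$ is a polynomial. The coefficient of $\la^{n-2}$ in $d$ is $\rho=b_0c_0$.
The variety $X$ is cut out by $n$ equations in $\C^{3n-1}$. Sorting $b$ by its orders at the
roots of $a$ shows that each fibre over $a$ has dimension at most $n$, and the general fibre is
a torus. So $X$ is irreducible of dimension $2n-1$.

Put
\begin{equation}\label{AU}
A(\la)=\begin{pmatrix}a&b\\ sc&sd\end{pmatrix},\qquad
U(\la)=\begin{pmatrix}0&-b_0\\-sc_0&\la\end{pmatrix},\qquad \det A=-sP .
\end{equation}
The Lax equation $DA=U(\la+1)A-AU(\la)$ reads
\begin{equation}\label{sys}
Dd=b_0c-c_0b,\quad Da=-sDd,\quad Db=b_0(a-sd)-\la b,\quad Dc=\la c-c_0(a-sd).
\end{equation}
With $Ds=s$ this is a polynomial vector field on $X\times\C$. It commutes with the \emph{gauge}
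action $(b,c)\mapsto(\mu b,c/\mu)$. A function has \emph{weight} $k$ if this action multiplies
it by $\mu^k$.

\subsection{Fredholm theory}
Take disjoint discs of a fixed radius, centred in finitely many classes modulo $\Z$. They form a
left family receding to $-\infty$ and a right family receding to $+\infty$. Let $f$ be
meromorphic in the left discs and $g$ in the right discs, both decaying faster than any
exponential on the boundary circles. Write $\oint_-$ and $\oint_+$ for $1/2\pi i$ times the
integrals over the two families of circles, and put
\[
T_f=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad T_g=\begin{pmatrix}1&0\\-g&1\end{pmatrix}.
\]
We seek a matrix $m(\la)$, holomorphic outside the discs and tending to $I$ there, such that
$mT_f$ is holomorphic in the left discs and $mT_g$ in the right discs. Only the principal parts
of $f$ and $g$ matter. In terms of columns,
\begin{equation}\label{cols}
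m^{(1)}(z)=\be_1+\oint_+\frac{g(\mu)m^{(2)}(\mu)}{z-\mu}d\mu,\qquad
m^{(2)}(z)=\be_2-\oint_-\frac{f(\la)m^{(1)}(\la)}{z-\la}d\la .
\end{equation}
Eliminating $m^{(2)}$ gives a Fredholm equation on the left circles, with kernel and determinant
\[
\mathsf K(z,\la)=\oint_+\frac{g(\mu)f(\la)\,d\mu}{(\mu-z)(\mu-\la)},\qquad \tau=\det(1-\mathsf K).
\]
If $\tau\ne0$ there is a unique solution. It has $\det m=1$ and an asymptotic expansion
$I+m_1/\la+\cdots$ outside the discs.

\begin{lemma}\label{dress}
Let $Df=-\la f$ and $Dg=\la g$. Let $\alpha=\la^n+e\la^{n-1}+\alpha_2\la^{n-2}+\cdots$ be
independent of $s$, and suppose that
\[
A=m(\la+1)\,\Lambda(\la)\,m(\la)^{-1},\qquad \Lambda=\diag(\alpha,-sP/\alpha),
\]
is entire. Then $A$ has the form \eqref{AU} and solves \eqref{sys}. Moreover
$b_0=-(m_1)_{12}$, $sc_0=(m_1)_{21}$, and
\begin{equation}\label{eta}
D\log\tau=\alpha_2-a_2-s\rho,\qquad (D\log\tau)'=-\rho .
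\end{equation}
\end{lemma}

\begin{proof}
The matrix $U=(Dm+m\diag(0,\la))m^{-1}$ is unchanged when $m$ is replaced by $mT_f$ or $mT_g$,
so it is entire. By Liouville's theorem $A$ and $U$ are polynomials, and expansion at infinity
gives \eqref{AU}. The Lax equation follows by differentiating the definition of $A$.

The kernel $D\mathsf K=f(\la)\oint_+g(\mu)d\mu/(\mu-z)$ has rank one, so \eqref{cols} gives
$D\log\tau=\oint_-fm_{21}=(m_1)_{11}$. Since $m(\la)^{-1}m(\la+1)=I-m_1\la^{-2}+O(\la^{-3})$, the
trace of $A$ is $a+sd=\alpha-(m_1)_{11}\la^{n-2}+O(\la^{n-3})$. This is the first formula in
\eqref{eta}. The second follows from $D(a+sd)=sd$.
\end{proof}

For the gap probability take
\[
\Omega(\la)=\frac{\prod_{j=1}^M\Gamma(\la+\nu_j)}{\Gamma(1-\la)},\qquad f=s^{-\la}\Omega,\qquad
g=-1/f,\qquad P_\nu=\prod_{j=0}^M(\la+\nu_j).
\]
The left discs surround the points $-\nu_j-k$ with $j\ge1$, $k\ge0$. The right discs surround
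$1,2,\dots$.

\begin{proposition}\label{gap}
For these data $\tau=E$, and Lemma \ref{dress} applies with $n=M+1$ and $\alpha=P=P_\nu$.
If some $\nu_j$ equals an integer $k\ge0$, then
\begin{equation}\label{res}
A(0)A(-1)\cdots A(-k)=0 .
\end{equation}
\end{proposition}

\begin{proof}
The Mellin--Barnes integrals for the two $G$-functions give
\[
K(x,y)=-\oint_-\oint_+\frac{\Omega(\la)}{\Omega(\mu)}\,\frac{x^{\mu-1}y^{-\la}}{\mu-\la}\,d\mu\,d\la .
\]
Integrating over $(0,s)$ in each term of the Fredholm series turns $K$ into a conjugate of
$\mathsf K$, as in \cite[\S2]{CGS}. So $\tau=E$.

Here $\Lambda=\diag(P,-s)$ and $f(\la+1)=-Pf(\la)/s$. Therefore
\begin{gather}
T_f(\la+1)^{-1}\Lambda T_f(\la)=T_g(\la+1)^{-1}\Lambda T_g(\la)=\Lambda,\label{loc1}\\
T_g(\la+1)^{-1}\Lambda T_f(\la)=\begin{pmatrix}P&-sf(\la+1)\\-sg(\la)&0\end{pmatrix}.\label{loc2}
\end{gather}
Now $mT_f$ and $g$ are holomorphic for $\re\la<1$, while $mT_g$ and $f$ are holomorphic on
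$\re\la\ge1$. So \eqref{loc1} shows that $A$ is holomorphic off the strip $0\le\re\la<1$, and
\eqref{loc2} shows it on the strip.

In the same way, near $\la=0$ the product $A(\la)\cdots A(\la-k)$ is, up to holomorphic
invertible factors,
\[
\begin{pmatrix}P(\la)\cdots P(\la-k)&(-s)^{k+1}f(\la+1)\\(-s)^{k+1}g(\la-k)&0\end{pmatrix}.
\]
This vanishes at $\la=0$, because $P(0)=f(1)=g(-k)=0$.
\end{proof}

\subsection{Order of the scalar equation}
If some $\nu_j=0$, then $A(0)=0$ by \eqref{res}, and we replace $A$ by $A/\la$. Lemma
\ref{dress} then applies with
\begin{equation}\label{red}
n=M,\qquad \alpha=P_\nu/\la,\qquad P=P_\nu/\la^2 .
\end{equation}
We always make this reduction when it is available.

Let $V_\nu\subset X\times\C$ be the Zariski closure of the gauge orbits of the points
$(a(s),b(s),c(s),s)$ of our solution. It is irreducible and invariant under \eqref{sys}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
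By \eqref{eta}, $\eta$ and all $D^k\eta$ are polynomial functions of weight zero on $V_\nu$.
Hence $\ord(\nu)\le\dim V_\nu-2$. The dimension of $X\times\C$ is $2M+2$ in general and $2M$ in
the case \eqref{red}. If some $\nu_j$ is a positive integer $k$ and none is zero, then
\eqref{res} lowers the dimension by at least one. Indeed at $s=0$ the $(1,1)$ entry of the
product is $a(0)\cdots a(-k)$, which is not identically zero.
\end{proof}

For lower bounds we need to know that $\eta$ detects all the remaining variables.

\begin{lemma}\label{obs}
Suppose that $V_\nu=X\times\C$, or that $n\ge3$ and $V_\nu$ is a hypersurface in $X\times\C$ which
meets $s=0$. Then $\ord(\nu)=\dim V_\nu-2$.
\end{lemma}

\begin{proof}
It suffices to find a point of $V_\nu$ at which the fibre of $(s,\rho,D\rho,D^2\rho,\dots)$ has
local dimension one. Take a point with $s=0$, $bc\not\equiv0$ and $\gcd(a,b,c)=1$. Such a point
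exists, because for $n\ge3$ the last two conditions fail only in codimension at least two in $X$.

At $s=0$ the flow fixes $a$ and sends $(b,c)$ to $(e^{-t\la}b,e^{t\la}c)$ modulo $a$. So
$b_0(t)$ and $c_0(t)$ are the sums of the residues of $e^{-t\la}b/a$ and $e^{t\la}c/a$, and their
product is constant on the fibre. By Hurwitz's theorem the zeros of $b_0(t)$ do not move on the
fibre near our point. By Hadamard's theorem $b_0(t)$ changes only by a factor $\mu e^{\kappa t}$,
and then $c_0(t)$ changes by the inverse factor. Up to gauge, $b/a$ and $c/a$ thus undergo a
common translation in $\la$. So does $a$, which is their least common denominator. Since $e$ is
fixed, the translation is trivial.
\end{proof}

\subsection{The cases $M=2$ and $M=3$}\label{low}

\begin{proof}[Proof of Theorem \ref{PIII}]
Here $n=2$, $P=\la+\nu$, $d=\rho=-\eta'$ and $a=\la^2+\nu\la+a_2$, with $a_2=s\eta'-\eta$. The
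relation $bc=ad+P$ and the system \eqref{sys} give
\[
b_0c_1+b_1c_0=1+\nu\rho,\qquad b_1c_1=\rho a_2+\nu,\qquad D\rho=b_0c_1-b_1c_0 .
\]
Hence $(D\rho)^2=(1+\nu\rho)^2-4\rho(\rho a_2+\nu)$, which is \eqref{sigma}. Applying
\eqref{sys} to the formula for $D\rho$ gives
\[
s(\eta''+s\eta''')=\nu(1+\nu\eta')-4\eta'(s\eta'-\eta)-2s\eta'^2 .
\]
Substituting this and \eqref{sigma} in \eqref{F}, with $e_1=\nu$ and $e_2=0$, leaves
$9+6\nu\eta'+\nu^2\eta'^2$.
\end{proof}

\begin{remark}
In terms of $\eta+\nu^2/4$, equation \eqref{sigma} is a one-parameter sigma form of Painlev\'e
III$'$. It is known to govern the Laplace transform of the sum of the inverse points of the
Bessel process \cite{ABGS}.
\end{remark}

The case $n=3$ covers $M=2$ with arbitrary parameters, and also $M=3$ with $\nu_3=0$. Write
$P(\la-e_1/3)=\sum_{k=0}^3p_k\la^{3-k}$, and let a dot denote $D$. Put $\rho=-\eta'$,
$h=s\eta'-\eta+e_2-e_1^2/3$ and
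\[
3S=\ddot\rho+4h\rho+2p_1-2s\rho^2,\qquad Z^2=\dot\rho^2+4\rho(h\rho+p_1-S).
\]

\begin{proposition}
In these two cases $\eta$ satisfies, for one choice of the sign of $Z$, the fourth order equation
\[
\rho\,(S^2-\dot Z^2-4p_3\rho)=2(Z-p_0)\big[ZS-\dot\rho\dot Z-2\rho\,(hZ-hp_0+p_2)\big].
\]
For $M=2$ we have $9Z^2=F^2$.
\end{proposition}

\begin{proof}
A translation of $\la$ alters \eqref{sys} only by an $s$-dependent gauge factor. So we may take
$a=\la^3+h\la+a_3$. Define $Z$ and $S$ by $b_0c+c_0b=2\rho\la^2+Z\la+S$. Comparing coefficients in
$bc=ad+P$ gives $d=\rho\la+Z-p_0$ and $b_1c_1=h\rho+p_1-S$. From \eqref{sys},
\[
\dot\rho=b_0c_1-b_1c_0,\qquad \ddot\rho=S-2b_1c_1-2\rho(h-s\rho).
\]
These give the stated formulae for $S$ and $Z^2$. Finally, eliminate $a_3$ between the two lowest
coefficients of $(b_0c+c_0b)^2-\dot d^{\,2}=4\rho(ad+P)$.
\end{proof}

\section{Square Matrices}\label{S3}

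In this section $\nu=\mathbf 0$ and $M\ge2$. Thus $n=M$, $e=0$ and $P=\la^{M-1}$. We write
$V=V_{\mathbf 0}$ and prove the following.

\begin{proposition}\label{dense}
$V=X\times\C$.
\end{proposition}

We attach $M$ exponents at $s=0$ to the solutions in $V$ near ours, and let $W$ be the rational
subspace they span. A first integral confines all limits of $V$ at $s=0$ to finitely many
translates of permutations of $W$. We then construct enough limits to force $W$ to be as large
as possible.

\subsection{Behaviour of the general solution as $s\to0$}
Let $X^\circ$ be the set of $\xi=(\alpha,\beta,\gamma)\in X$ for which the roots
$\sigma_1,\dots,\sigma_M$ of $\alpha$ lie in $|\la|<\frac14$. We regard $\beta$ and $\gamma$ as
elements of $\C[\la]/\alpha$. Take left discs about $0,-1,\dots$ and right discs about
$1,2,\dots$, all of radius $\frac13$. With $\omega=-sP/\alpha^2$, put, for $|\la|\le\frac13$ and
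$k\ge0$,
\begin{equation}\label{fg}
f(\la-k)=\frac{\beta(\la)}{\alpha(\la)}\prod_{i=1}^k\omega(\la-i),\qquad
g(\la+k+1)=\frac{s\gamma(\la)}{\alpha(\la)}\prod_{i=1}^k\omega(\la+i).
\end{equation}
Then \eqref{loc1} holds in the discs about the non-zero integers. Near $0$ the left side of
\eqref{loc2} is the matrix \eqref{AU} formed from $\xi$. So $m(\la+1)\Lambda m(\la)^{-1}$ is
entire, and it defines a point $\Phi(\xi,s)\in X$. This map has the following properties.
\begin{itemize}
\item It is meromorphic on $X^\circ\times\C$, holomorphic where $\tau\ne0$, and
$\Phi(\xi,0)=\xi$.
\item Put $R=1+\|\beta\|+\|\gamma\|$. The Neumann series for \eqref{cols} converges when $|s|R^2$
is small, and there $\Phi$ is bounded by a fixed power of $R$. The Taylor coefficients of $\Phi$
in $s$ are polynomials in $\beta,\gamma$.
\item Put $\xi^t=(\alpha,e^{-t\la}\beta,e^{t\la}\gamma)$. By Lemma \ref{dress},
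$t\mapsto\Phi(\xi^t,se^t)$ solves \eqref{sys} with $D=d/dt$.
\end{itemize}
The gap probability corresponds to $\Phi(\xi_0^{\log s},s)$, where
\[
\xi_0=(\la^M,\beta^0,\la^{M-1}),\qquad \beta^0=\Gamma(1+\la)^M/\Gamma(1-\la).
\]

Let $\cV$ be the set of $\xi\in X^\circ$ such that $(\Phi(\xi,s),s)\in V$ for all small $s$, and
hence for all $s$ with $\tau\neq0$. It is closed and gauge invariant.

\begin{lemma}\label{sep}
Suppose that $(\Phi(\xi,s_0),s_0)\in V$ for some $s_0\ne0$ with $\tau\neq0$, and that no integer
combination of the $\sigma_j$ is a non-zero integer. Then $(\alpha,u\beta,u^{-1}\gamma)\in\cV$
for every $u$ in the Zariski closure of $\{e^{t\la}:t\in\C\}$ in the unit group of
$\C[\la]/\alpha$.
\end{lemma}

\begin{proof}
Let the polynomial $G$ vanish on $V$, and write $G(\Phi(\xi,s),s)=\sum_kG_k(\xi)s^k$. Along
$\xi^t$ we have $R=O(e^{|t|/4})$. Cauchy's estimates therefore give
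$|G_k(\xi^t)s_0^ke^{kt}|\le C^{k+1}e^{(k/2-C)t}$ for $t\le0$. By invariance of $V$, these terms
sum to zero for all large negative $t$.

The $k$-th term is an exponential polynomial in $t$ with exponents in $k+\sum_j\Z\sigma_j$. These
sets are disjoint for different $k$. Uniqueness of asymptotic expansions as $t\to-\infty$ gives
$G_k(\xi^t)\equiv0$ for each $k$. Each $G_k$ is polynomial in $\beta,\gamma$, so it vanishes on
the orbit of the Zariski closure.
\end{proof}

In particular $\xi_0^t\in\cV$ for all $t$, and $(\xi_0,0)\in V$. Since $\beta^0$ is a unit, $X$ is
smooth at $\xi_0$, with local coordinates $(\alpha,\beta)$. The map
$(\xi,s)\mapsto(\Phi(\xi,s),s)$ is biholomorphic near $(\xi_0,0)$. Pull $V$ back by this map, and
then by the finite map $\sigma\mapsto\alpha$. Let $\cU$ be a small representative of an
irreducible component of the resulting germ. Its points are triples $(\sigma,\beta,s)$, it
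contains $(0,\beta^0,0)$, and its image contains an open subset of $V$. Define
\[
W=\text{the smallest subspace of $\C^M$ defined over $\Q$ that contains }\sigma(\cU).
\]
It lies in the hyperplane $W_0=\{\sum w_j=0\}$.

Call a point of $\cU$ \emph{generic} if $s\ne0$ and $\langle k,\sigma\rangle\notin\Z$ for all
$k\in\Z^M\setminus W^\perp$. Generic points are dense, and Lemma \ref{sep} applies to them. The
Jordan decomposition of $e^{t\la}$ shows that the group in the lemma consists of the units
\begin{equation}\label{group}
u=e^{w_j+t(\la-\sigma_j)}\ \text{ near }\sigma_j\quad(1\le j\le M),\qquad w\in W,\ t\in\C .
\end{equation}

\subsection{First integrals}
Let $\overline V$ be the closure of the image of $V$ in the space of pairs $(A,s)$. Define
\[
\Sigma=\Big\{\sigma\in W_0:\ \Big(\diag\big(\textstyle\prod_j(\la-\sigma_j),0\big),0\Big)\in\overline V\Big\}.
\]
This is an algebraic set, invariant under permutations.

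\begin{lemma}\label{hill}
$\Sigma$ is contained in finitely many translates of subspaces $\varpi W$, where $\varpi$ is a
permutation. If $\Sigma=W_0$, then $\sigma(\cU)$ contains an open subset of $W_0$.
\end{lemma}

\begin{proof}
For any polynomial matrix with $A_{11}=\la^M+O(\la^{M-2})$, off-diagonal entries $O(\la^{M-1})$
and $A_{22}=O(\la^{M-2})$, put
\[
\Delta(\la)=\lim_{N\to\infty}\big[A(\la+N)\cdots A(\la-N)\big]_{11}\prod_{0<|k|\le N}k^{-M}.
\]
To see that the limit exists, note that
\[
k^{-M}e^{-M\la/k}A(\la+k)=\begin{pmatrix}1+O(k^{-2})&O(k^{-1})\\O(k^{-1})&O(k^{-2})\end{pmatrix},
\]
and that the exponentials for $k$ and $-k$ cancel. Expand the product over paths of indices. The
excursions to the index $2$ that start at step $k$ have total weight $O(k^{-2})$. So the limit is
locally uniform, and $\Delta$ is entire in $\la$ and in the coefficients of $A$.

For $A=m(\la+1)\Lambda m(\la)^{-1}$ the product telescopes, and
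\begin{equation}\label{sine}
\Delta(\la)=\prod_j\frac{\sin\pi(\la-\sigma_j)}{\pi}.
\end{equation}
The same formula holds for $A=\diag(\prod_j(\la-\sigma_j),0)$. Since $\exp(2\pi iW)$ is an
algebraic torus, the functions \eqref{sine} with $\sigma\in W$ form a closed algebraic set $Y$ of
trigonometric polynomials. We have $\Delta\in Y$ on the image of $\cU$, hence on the whole of the
irreducible variety $\overline V$. Thus $\Sigma\subset\bigcup_\varpi(\varpi W+\Z^M)$. Each
irreducible component of $\Sigma$ lies in one of these countably many affine subspaces.

If $\Sigma=W_0$, then $\Delta$ maps $\overline V$ onto a variety of dimension $M-1$. By Sard's
theorem on a resolution of $\overline V$, its generic rank is $M-1$. So it has this rank on the
image of $\cU$, and \eqref{sine} gives the last claim.
\end{proof}

\subsection{Degenerations}
The \emph{singular values} of an element of $\C[\la]/\alpha$ will mean those of multiplication by
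it, in the basis $1,\la,\dots,\la^{M-1}$.

Consider a family $\xi_\ep\in\cV$, $\ep\downarrow0$, whose coefficients are convergent Laurent
series in a fractional power of $\ep$. Assume that $\alpha$ tends to some $\alpha_*$ with roots in
$|\la|<\frac14$. The non-zero singular values of $\beta$ and of $\gamma$ have exact orders
$\ep^{-u_i}$ and $\ep^{-v_i}$, with rational $u_i,v_i$. Choose $x\in\Q$ such that
\begin{equation}\label{charge}
\sum_i(u_i+x)_+=\sum_i(v_i-x)_+ .
\end{equation}
Let $\bh$ be a vector whose non-zero entries are the positive numbers among the $u_i+x$ and the
negative numbers among the $x-v_i$.

\begin{lemma}\label{trop}
There are at most $M$ such entries, so we may take $\bh\in W_0$. For infinitely many positive
integers $L$, the set $\Sigma$ contains a point at bounded distance from $-L\bh$. Consequently
$\bh\in\varpi W$ for some permutation $\varpi$.
\end{lemma}

\begin{proof}
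Let $L$ make all the $L(u_i+x)$ and $L(v_i-x)$ integers. Take $s=\ep^{1/L}(1+o(1))$ with
$\tau\ne0$, and apply the gauge factor $\ep^{-x}s^{1/2}$.

In the disc about $-k$, use the local variable of \eqref{fg} and write $f=\varphi/\alpha$. The
singular values of $\varphi$ have orders $s^{k+1/2-L(u_i+x)}$. Exactly
$r_k=\#\{i:L(u_i+x)>k\}$ of them tend to infinity, and the others tend to zero. By the singular
value decomposition, along a subsequence the graph of $-\varphi$ tends to a direct sum
$I_1\oplus I_2\subset(\C[\la]/\alpha_*)^2$, with $\dim I_2=r_k$ and $\dim I_1=M-r_k$.

The graph is stable under multiplication by $\la$, so $I_1$ and $I_2$ are ideals. Any two of its
elements satisfy $y_1y_2'=y_1'y_2$, so $I_1I_2=0$. Hence $I_1=(p_k)$ and $I_2=(\alpha_*/p_k)$ for
a monic divisor $p_k$ of $\alpha_*$ of degree $r_k$. Choose pairs of polynomials
$(y_{11},y_{12})\to(p_k,0)$ and $(y_{21},y_{22})\to(0,\alpha_*/p_k)$ whose classes lie on the
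graph. Then on the circle
\[
G=\begin{pmatrix}y_{11}&y_{12}/\alpha\\y_{21}&y_{22}/\alpha\end{pmatrix}\longrightarrow
G_*=\diag(p_k,1/p_k).
\]
The matrix $GT_f$ is holomorphic in the disc. Its determinant tends to $1$ by the maximum
principle. So the condition on $m$ in this disc says exactly that $mG^{-1}$ is holomorphic.

The disc about $k+1$ is treated in the same way. There $G_*=\diag(1/\hat p_k,\hat p_k)$, where
$\hat p_k$ has degree $\hat r_k=\#\{i:L(v_i-x)>k\}$. For all large $k$ we simply take $G=T_f^{-1}$
or $T_g^{-1}$, and these tend to $I$ uniformly and summably.

Put $\varrho=\prod_kp_k(\la+k)/\hat p_k(\la-k-1)$ and $m_*=\diag(\varrho,1/\varrho)$. By
\eqref{charge}, $\sum r_k=\sum\hat r_k$, so $m_*\to I$ at infinity. Consider the function equal to
$mm_*^{-1}$ outside the discs and to $mG^{-1}G_*m_*^{-1}$ inside. It is piecewise holomorphic, and
its jumps tend to $I$ in $L^2\cap L^\infty$. The standard small-norm theorem for
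Riemann--Hilbert problems gives $m\to m_*$ locally uniformly outside the discs. Therefore
\[
A\longrightarrow\diag\big(\alpha_*(\la)\varrho(\la+1)/\varrho(\la),\,0\big).
\]
The first entry is a polynomial. For $k\ge1$ it has $r_{k-1}-r_k$ roots near $-k$ and
$\hat r_{k-1}-\hat r_k$ roots near $k$. Its remaining $M-r_0-\hat r_0\ge0$ roots are near $0$. This
proves the first two claims. The third follows from Lemma \ref{hill} on letting $L\to\infty$.
\end{proof}

\subsection{The space of exponents}
We now show that $W=W_0$. We use the fact that in $\C[\la]/\la^\mu$ the singular values of
$e^{\la/\ep}$ have exponents $\mu-1,\mu-3,\dots,1-\mu$. This holds because the operator is
conjugate, by a constant matrix, to a symmetric power of
$\left(\begin{smallmatrix}1&1/\ep\\0&1\end{smallmatrix}\right)$.

\medskip\noindent\emph{Step 1: $W\neq0$.}
Apply Lemma \ref{trop} to $\xi_0^{-1/\ep}$. Here $u=(M-1,M-3,\dots,1-M)$, and $\gamma=\la^{M-1}$
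has the single exponent $v=0$. So $\bh$ is non-zero and has exactly one negative entry.

If $\bh$ has only one positive entry, then $x=-(M-1)/2$ and $M-3+x\le0$. So for $M\ge6$ it has at
least two.

\medskip\noindent\emph{Step 2: no two coordinates agree identically on $W$.}
Fix a generic point of $\cU$, and let $\delta$ be the number of distinct roots of $\alpha$. Two
roots coincide, or a root is zero, exactly when the same holds for the corresponding coordinates
on $W$. So vectors in $W$ have at most $\delta$ distinct entries.

Use \eqref{group} to multiply $\beta$ by $\ep^{-w_j}e^{(\la-\sigma_j)/\ep}$ near $\sigma_j$. Here
$w\in W$ is rational, with $\delta$ widely separated values. A root of multiplicity $\mu$
contributes the exponents $u=w_j+\mu+1-2i$, $1\le i\le\mu$. If the root is non-zero, it also
contributes their negatives $v=-u$, and hence the $\mu$ distinct entries $u+x$ to $\bh$.

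If $0$ is a root, its multiplicity $\mu$ is less than $M$ by Step 1, so $\gamma=P/\beta$ vanishes
on that block. It contributes the entries $(\mu+1-2i+x)_+$, and \eqref{charge} reads
\[
(M-\mu)x+\sum_i(\mu+1-2i+x)_+=0 .
\]
For $\mu\ge2$ this forces $1-\mu<x<0$, so the block has both a positive entry and a zero entry.
If $0$ is not a root then $x=0$.

Thus any multiple root gives $\bh$ more than $\delta$ distinct entries, contrary to Lemma
\ref{trop}.

\medskip\noindent\emph{Step 3: wall crossing.}
By Step 2, at most one coordinate vanishes identically on $W$. Call its index $z$ if it exists.
Let $J$ be the set of the other indices, and $N=|J|\ge2$. Put $\kappa=M-1$ if $z$ does not exist
and $\kappa=M-3$ if it does. Thus $\kappa$ is $N-1$ or $N-2$.

View $W$ inside $\C^J$, and put $\widetilde W=W+\C\mathbf 1$. The zero sets of the forms $w_i-w_j$
and $w_j$ ($i\neq j$ in $J$) are \emph{walls}, which cut the real part of $W$ into chambers. On the
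chambers define
\[
\zeta_j(w)=2\sum_{i\in J}\sgn(w_j-w_i)-\kappa\sgn w_j,\qquad j\in J .
\]
We claim that
\begin{equation}\label{wall}
\text{$\zeta(w)$, and the jump of $\zeta$ across each wall, belong to $\widetilde W$.}
\end{equation}

Choose an analytic arc in $\cU$ through $(0,\beta^0,0)$, with parameter $\ep$, on which none of
these forms vanishes identically at $\sigma$. Let $o_{ij}>0$ and $o_j>0$ be the orders of
$\sigma_i-\sigma_j$ and $\sigma_j$, with $o_{zj}=o_{jz}=o_j$. Proportional forms have the same
order. Since $\cV$ is closed, \eqref{group} with $t=0$ applies along the arc. Multiply
$\beta(\sigma_j)$ by $\ep^{-w_j}$, where $w\in W$ is rational and lies in a given chamber, far
from its walls.

The singular values of $\beta$ are comparable to those of the Hankel matrix
$\big[\sum_j\beta(\sigma_j)\sigma_j^{k+l}/\alpha'(\sigma_j)\big]_{k,l=0}^{M-1}$, because for $\beta=1$
this matrix is bounded with determinant $\pm1$. By the Cauchy--Binet formula each of its
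$r\times r$ minors is a sum, over sets $I$ of size $r$, of
\[
\prod_{j\in I}\beta(\sigma_j)\prod_{j\in I,\,i\notin I}(\sigma_j-\sigma_i)^{-1}
\]
times a symmetric polynomial in the $\sigma_j$, $j\in I$. For the leading minor that polynomial is
$\pm1$. The set $I$ of the $r$ largest $w_j$ dominates. Hence
\[
u_j=w_j+\sum_{i\ne j}o_{ij}\sgn(w_j-w_i).
\]
The same computation for $\gamma(\sigma_j)=\sigma_j^{M-1}/\beta(\sigma_j)$ gives $v_j=-w_j+O(1)$ for
$j\in J$, and precisely $v_j=-u_j-(M-1)o_j$ when $w_j<0$. It follows that $\bh=w+\theta$, where
$\theta$ and $x$ depend only on the chamber, and for $j\in J$
\[
\theta_j=\sum_{i\in J\setminus\{j\}}o_{ij}\sgn(w_j-w_i)-\frac\kappa2\,o_j\sgn w_j+\frac{M-1}2\,o_j+x .
\]
By Lemma \ref{trop}, some $\varpi W$ contains $w+\theta$ for a Zariski dense set of $w\in W$. So
$\varpi W=W$ and $\theta\in W$. Modulo $\mathbf 1$, the jump of $\theta$ across a wall is a positive
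multiple of the jump of $\zeta$. So the jumps of $\zeta$ lie in $\widetilde W$. Their sum along a
path from $-w$ to $w$ is $2\zeta(w)$, which proves \eqref{wall}.

\medskip\noindent\emph{Step 4: if $N\ge3$, some chamber has $\sum_j\sgn w_j\ne0$.}
Suppose not. Comparing $w+w'$ and $w-w'$, for small $w'$ off the walls, shows that every real
$w\in W$ has as many positive as negative entries. Then $N$ is even, and $M\le5$ by Step 1. So
$N=4$ and $M$ is $4$ or $5$. Step 1 also gives $\be_1-\be_2\in W$, after relabelling.

Let $w\in W$ be real with $w_1=w_2$. Adding a large multiple of $\be_1-\be_2$ shows that
$\sgn w_3=-\sgn w_4$. Hence $w_1=w_2=0$. Therefore $W=\{w_1=-w_2,\ w_3=-w_4\}$.

The values of any odd polynomial $q$ at the roots now form a vector in $W$. Passing to the limit
along the arc gives $(\la^M,e^q\beta^0,\la^{M-1})\in\cV$.
\begin{itemize}
\item For $M=4$ take $q=\la/\ep-\la^3/(6\ep^3)$. Then $e^{\pm q}=1\pm\la/\ep+\la^2/(2\ep^2)$ and
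$u=(2,2,-2,-2)$.
\item For $M=5$ take $q=\la^3/\ep$. Then $u=(1,1,0,-1,-1)$.
\end{itemize}
In both cases $v=0$, and $\bh$ has two positive entries and one negative entry. This is a
contradiction.

\medskip\noindent\emph{Step 5: $\widetilde W=\C^J$.}
For $N=2$ this is Step 1. Let $N\ge3$, so that $\kappa\ge1$. We first find a unit vector in
$\widetilde W$.

By Step 4, after relabelling there is a chamber
\[
w_1<\dots<w_r<0<w_{r+1}<\dots<w_N,\qquad 2r>N .
\]
Let $\bar\zeta\in W$ be $\zeta$ minus its mean. Then $\bar\zeta_{j+1}-\bar\zeta_j=4$ for $j\ne r$, and
\[
\bar\zeta_r=\ell+\kappa-2>0,\qquad \bar\zeta_{r+1}=\ell-\kappa+2,\qquad \ell=(2r-N)(2-\kappa/N)>1 .
\]
Move from a general point of the chamber in the direction $\bar\zeta$. We leave the chamber through
a single wall, on which $w_r$ or $w_{r+1}$ vanishes. No other form vanishes there, except
$w_{r+1}-w_r$ if both do.

Suppose both vanish. Then they are proportional on $W$, and $\bar\zeta_{r+1}<0$, so $\kappa>2$. The
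jump is $\pm(4-2\kappa)(\be_{r+1}-\be_r)$, so $\be_{r+1}-\be_r\in W$. Proportionality then forces
$w_r+w_{r+1}=0$ on $W$, which contradicts $\bar\zeta_r+\bar\zeta_{r+1}=2\ell$. So only one vanishes.
The jump is $\pm2\kappa\be_j$ for that index $j$, and $\be_j\in\widetilde W$.

Now $\mathbf 1-N\be_j\in W$. Fix $i\ne j$, and consider the wall $w_i=w_j$. Evaluating at
$\mathbf 1-N\be_j$ shows which other forms can be proportional to $w_i-w_j$. Apart from $w_j$, the
only possibility is a single coordinate $w_k$, $k\neq j$, with
\[
w_k=(w_i-w_j)/N\quad\text{on }W .
\]
So \eqref{wall} gives $2\be_i-\kappa\be_k\in\widetilde W$ if such a $k=k(i)$ exists, and
$\be_i\in\widetilde W$ otherwise.

The map $\phi\mapsto(\phi-w_j)/N$ is an injective contraction on the linear forms on $W$. So the
chain $i,k(i),k(k(i)),\dots$ terminates unless $w_i$ is its fixed point. Hence
$\be_i\in\widetilde W$ for all $i$ with at most one exception. The relation
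$\mathbf 1\in\widetilde W$ removes the exception.

\medskip\noindent\emph{Step 6: the index $z$ does not exist.}
Suppose it does, so that $M\ge3$. Let $o>0$ be the mean of the $o_j$, $j\in J$. By Step 5 we may
change the values $\beta(\sigma_j)$, $j\in J$, along the arc in any way that preserves their
product. Take $\beta(\sigma_j)=\chi\sigma_j^{M-2}$, where necessarily $\chi\asymp\ep^{-(M-2)o}$. Then
\[
\gamma=\la/\chi,\qquad \beta=\chi\la^{M-2}+\beta(0)\,\frac{\alpha(\la)}{\la\,\alpha'(0)} .
\]
So $\gamma$ has $M-1$ exponents, all equal to $v=-(M-2)o$. The leading coefficient of $\beta$ has
order $\ep^{-(M-1)o}$, so $\max u_i\ge(M-1)o>-v$. Thus $\bh\ne0$. It therefore has $M-1$ negative
entries and one positive entry. But every vector in $\varpi W$ has a zero entry. This
contradiction shows that $W=W_0$.

\begin{proof}[Proof of Proposition \ref{dense}]
The vectors $\bh=w+\theta$ of Step 3 are now Zariski dense in $W_0$. By Lemma \ref{trop} they lie in
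the cone at infinity of $\Sigma$, so $\Sigma=W_0$. By Lemma \ref{hill}, $\sigma(\cU)$ contains an open
subset of $W_0$. Over each $\sigma\in\sigma(\cU)$ with distinct entries, \eqref{group} and the gauge
action allow arbitrary non-zero values $\beta(\sigma_j)$. So $\cV$ contains an open subset of $X$.
Since $\cV\times\{0\}\subset V$, and $V$ is irreducible and not contained in $s=0$, we get
$V=X\times\C$.
\end{proof}

\section{Rectangular Matrices and Generic Parameters}\label{S4}

\subsection{B\"acklund transformations}
Let $m$ and $m^+$ solve \eqref{cols} for data related by $f^+=(\la-\la_0)f$ and
$g^+=g/(\la-\la_0)$. Write $H$ for $mT_f$ when $\re\la<1$ and for $mT_g$ when $\re\la\ge1$, and
define $H^+$ likewise. In the two applications below $H$ and $H^+$ are holomorphic on these
half-planes. The matrix
\[
R=m^+\diag(\la-\la_0,1)\,m^{-1}=H^+\diag(\la-\la_0,1)\,H^{-1}
\]
is then entire. Expansion at infinity gives
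\begin{equation}\label{R}
R=\begin{pmatrix}\la-\la_0+pq&q\\p&1\end{pmatrix},\qquad q=b_0,\quad p=sc_0^+ ,
\end{equation}
and $DR=U^+R-RU$. The image of $R(\la_0)$ is spanned by $(q,1)^{\mathsf T}$, and also by
$H^+(\la_0)\be_2$.

\begin{lemma}\label{mono}
For integer $\nu$ there is an inclusion of function fields $\C(V_\nu)\subset\C(V_{\nu+\be_j})$,
compatible with $D$ and with the gauge action.
\end{lemma}

\begin{proof}
Take $\la_0=-\nu_j$, and use the unreduced matrices. Then $A=R(\la+1)^{-1}A^+R(\la)$. By
\eqref{loc1},
\[
A^+(\la_0-1)=H^+(\la_0)\diag(0,-s)H^+(\la_0-1)^{-1}.
\]
This has rank one and the same image as $R(\la_0)$. So $q$, and with it $R$ and $A$, is a rational
function of $A^+$ and $s$.
\end{proof}

\begin{lemma}\label{ric}
$\dim V_{(1,\dots,1)}>\dim V_{\mathbf 0}$.
\end{lemma}

\begin{proof}
Let $A$ and $U$ be the reduced matrices for $\nu=\mathbf 0$. By Proposition \ref{dense},
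$\mathcal K=\C(V_{\mathbf 0})$ is the field $\C(X)(s)$. The line through $(y,1)^{\mathsf T}$ is
preserved by $DY=U(k)Y$ exactly when
\begin{equation}\label{Ric}
Dy=-b_0-ky+sc_0y^2 .
\end{equation}
By the Lax equation, $A(k)$ carries solutions for $k$ to solutions for $k+1$.

We have two solutions of weight one for $k=1$. The first is $y_1=b(0)/(sd(0))\in\mathcal K$, given by
the image of $A(0)$. By \eqref{loc2} divided by $\la$, this image is spanned by $H(1)\be_1$, where
$H$ belongs to $\nu=\mathbf 0$.

For the second, use the identity $f_{\mathbf 0}(\la)/(\la-1)=-s^{-1}f_{(1,\dots,1)}(\la-1)$. Apply
\eqref{R} with $\la_0=1$ and $f^+=f_{\mathbf 0}$. The image of $R(1)$ gives a solution
$y=q\in\C(V_{(1,\dots,1)})$. That image is spanned by $H(1)\be_2$, so $y\ne y_1$.

Suppose that $y$ is algebraic over $\mathcal K$. The function $1/(y-y_1)$ solves a linear first order
equation over $\mathcal K$, with inhomogeneous term $-sc_0$. Its normalised trace solves the same
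equation, and so is non-zero. This gives a solution $y_2\in\mathcal K$ of weight one, with
$y_2\ne y_1$. Applying the invertible matrices $A(1),A(2),\dots$ gives distinct solutions
$y_1^{(k)},y_2^{(k)}\in\mathcal K$ of \eqref{Ric} for each $k\ge1$. By induction every $y_1^{(k)}$ has a
pole at $s=0$.

At most one solution of weight one in $\mathcal K$ has such a pole. For such a solution $v=1/(sy)$ is
regular at $s=0$, and $Dv=(k-1)v-c_0+sb_0v^2$. The leading Laurent coefficient of the difference of
two such $v$ would be a rational eigenfunction of $D|_{s=0}$, with constant eigenvalue and weight
$-1$. In the coordinates $\sigma_j$ (the roots of $a$) and $\beta_j=b(\sigma_j)$, this operator is
$-\sum\sigma_j\beta_j\partial_{\beta_j}$. The numerator and denominator of an eigenfunction, taken
coprime in $\beta$, are eigenfunctions. So their monomials have ratios that are powers of
$\beta_1\cdots\beta_M$. The weight is then a multiple of $M\ge2$, a contradiction.

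Hence every $y_2^{(k)}$ is regular at $s=0$. These functions satisfy
\[
y_2^{(k)}=\frac{s\,d(k)\,y_2^{(k+1)}-b(k)}{a(k)-s\,c(k)\,y_2^{(k+1)}},
\]
a M\"obius map of determinant $-sP(k)$. Iterating shows that the coefficient of $s^k$ in $y_2$ is
\[
-\frac{b(k+1)}{a(k+1)}\prod_{i=1}^k\frac{-P(i)}{a(i)^2}
\]
plus terms with poles only on $a(1)\cdots a(k)=0$. So it has a pole along $a(k+1)=0$, for every
$k$. But the Taylor coefficients of an element of $\C(X)(s)$ have poles on only finitely many
divisors. Therefore $y$ is transcendental over $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If some $\nu_j=0$, then Proposition \ref{dense} and Lemma \ref{mono} give $\dim V_\nu\ge2M$. So $V_\nu$
is the whole of the reduced space $X\times\C$.

If all $\nu_j\ge1$, then Lemmas \ref{mono} and \ref{ric} give $\dim V_\nu\ge2M+1$. With \eqref{res},
this shows that $V_\nu$ is a hypersurface. As $s\to0$, the principal parts of $f$ are $O(1)$ and
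those of $g$ are $O(s)$. So $(a,b,c)$ stays bounded, and $V_\nu$ meets $s=0$.

In both cases Lemma \ref{obs} gives $\ord(\nu)=r(\nu)$.
\end{proof}

\subsection{Generic parameters}

\begin{proof}[Proof of Theorem \ref{main}(c)]
All poles of $f$ and $g$ are now simple. Evaluating $\tau$ by residues gives a sum over sets of
$r$ poles $\la_k$ of $f$ and $r$ poles $\mu_l$ of $g$. Each term is $(-1)^r\det[1/(\mu_l-\la_k)]^2$
times the product of the residues, and is non-zero by Cauchy's formula. Group the terms by the
number $n_j$ of chosen poles in $-\nu_j-\Z$. With $t_j=s^{\nu_j}$ and $|\bn|=\sum n_j$, this gives
\[
E=\sum_{\bn\in\Z_{\ge0}^M}s^{Q(\bn)}E_\bn(s)\prod_jt_j^{n_j},\qquad
Q(\bn)=\binom{|\bn|+1}2+\sum_j\binom{n_j}2 ,
\]
where the $E_\bn$ are power series and $E_\bn(0)\neq0$.

Suppose that $G(s,\eta,D\eta,\dots,D^{2M-1}\eta)=0$, where we may assume $G_0=G|_{s=0}\ne0$. Clear the
powers of $E$ from the denominators. Since $1,\nu_1,\dots,\nu_M$ are independent over $\Q$, the result
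is an identity of formal series in independent variables $s,t_j$, with $Dt_j=\nu_jt_j$.

Fix $\bn$, and substitute $t_j=s^{-n_j-|\bn|-1}z_j$. Then
\[
Dz_j=\theta_jz_j,\qquad \theta_j=\nu_j+n_j+|\bn|+1 .
\]
The order in $s$ of the term $\bn+\mathbf k$ exceeds that of the term $\bn$ by
$\sum_j\binom{k_j}2+\binom{|\mathbf k|}2$. This is positive unless $\mathbf k$ is $0$ or a unit vector.
Take the lowest power of $s$ in the identity, and rescale the $z_j$. We find that the equation
$G_0=0$ is satisfied by
\[
\eta_*(t)=Q(\bn)+\langle\bn,\nu\rangle+\frac{d}{dt}\log\Big(1+\sum_jz_je^{\theta_jt}\Big)
\]
for all $z_j$, with $D=d/dt$. The map $\bn\mapsto\theta$ is affine and invertible, so by Zariski
density this holds for all $\theta\in\C^M$.

The function $\eta_*$ determines a general $(\theta,z)$ up to finitely many choices. So its derivatives
at $t=0$ generate a field of transcendence degree $2M$. They arise from $\eta_*(0)$ by repeated
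application of the derivation $\sum\theta_jz_j\partial_{z_j}$. Hence the first $2M$ of them are
algebraically independent, which contradicts $G_0\ne0$.
\end{proof}

\end{document}
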